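\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[all]{xy}

\title{Galois coverings of cycle-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\md}{\mathsf{mod}\,}
\newcommand{\At}{\widetilde{\mathbb A}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\sq}{\null\hfill$\blacksquare$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
We study the Galois coverings of triangular cycle-finite algebras. We prove that every presentation of such an algebra has a free fundamental group. We then answer Skowro\'nski's question for this class: simple connectedness is equivalent to the vanishing of the first Hochschild cohomology group. Finally, we show that this equivalence fails for domestic algebras, in every characteristic.
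\end{abstract}

\section*{Introduction}

Let $A$ be a basic and connected finite dimensional algebra over an algebraically closed field $k$. A \emph{cycle} in $\md A$ is a sequence $X_0\to X_1\to\cdots\to X_n=X_0$ of non-zero non-isomorphisms between indecomposable modules. Following Assem and Skowro\'nski (\cite{AS90}), the algebra $A$ is called \emph{cycle-finite} if no morphism on a cycle lies in the infinite radical of $\md A$. Cycle-finite algebras are tame of polynomial growth (\cite{Sk95}). They include the representation-finite algebras, the tame quasi-tilted and tame weakly shod algebras, the iterated tubular algebras, the tame generalised multicoil algebras, and the strongly simply connected algebras of polynomial growth (see \cite{MPS}). In general they have neither a connecting component nor a separating family of components.

Covering theory (\cite{BG}) reduces many problems on $\md A$ to the case where $A$ is \emph{simply connected}, that is, triangular and without proper connected Galois covering. This condition involves the fundamental groups of all the presentations of $A$, and any finitely presented group can be such a fundamental group (\cite{FP}). A linear criterion is therefore desirable, and Skowro\'nski (\cite[Pb.~1]{Sk93}) proposed one:
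\begin{center}
\hfill If $A$ is tame and triangular, is simple connectedness equivalent to $\HH^1(A)=0$?\hfill$(\mathcal Q)$
\end{center}
The equivalence is known for representation-finite algebras (\cite{BL}), tame quasi-tilted algebras (\cite{ACT}), tame weakly shod algebras (\cite{AL}), tame generalised multicoil algebras (\cite{Ma}) and special biserial algebras (\cite{ABL2}). Without the tameness assumption it is known for weakly shod algebras (\cite{LM1}), piecewise hereditary algebras (\cite{LM2}) and standard laura algebras (\cite{ABL1}). In \cite{LM1}, Le Meur derives it from a description of all Galois coverings by a free group, the fundamental group of the connecting component.

We obtain such a description for cycle-finite algebras without using a distinguished component. Its role is played by the convex subcategories which are hereditary of type $\At$. We call these \emph{crowns}. The closed walk which goes once around a crown is called its \emph{loop}.

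\begin{Thm}\label{thm1}
Let $A$ be connected, triangular and cycle-finite, and let $A\simeq kQ/I$ be any presentation. Then $\pi_1(Q,I)$ is free. It has a basis such that the loop of each crown is either trivial or conjugate to a basis element or to its inverse.

Consequently, if $r$ is the largest rank of these groups, then $A$ has a connected Galois covering with group $G$ if and only if $G$ can be generated by $r$ elements.
\end{Thm}

Freeness was known for representation-finite algebras (\cite{BG,MP}) and for presentations with a strongly simply connected universal cover (\cite{CCT}). Our second result answers $\mathcal Q$ for all cycle-finite algebras.

\begin{Thm}\label{thm2}
Let $A$ be connected, triangular and cycle-finite. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $A$ is simply connected.
\item[(b)] $\HH^1(A)=0$.
\item[(c)] $A$ has no connected Galois covering with group $\mathbb Z$.
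\end{enumerate}
When they hold, $A$ is strongly simply connected if and only if it contains no crown.
\end{Thm}

As in \cite{AP,LM1}, we use an induction on one-point extensions. For the algebras of \cite{LM1}, the extensions which occur can only create cycles in the orbit-graph. Here an extension may also impose relations on the fundamental group. The proof of Theorem~\ref{thm1} controls these relations in two steps:
\begin{enumerate}
\item The relations imposed by a one-point extension say that the loops of certain crowns are trivial.
\item For a suitable order of the extensions, the loop of each new crown is a new free generator, or is trivial, or is homotopic to the loop of an earlier crown.
\end{enumerate}
Zigzags and crowns have been used to study fundamental groups of Schurian algebras in \cite{BrG,ACMT}. Our algebras need not be Schurian.

Since cycle-finite algebras have polynomial growth, one may hope to weaken the hypothesis of Theorem~\ref{thm2} to a condition on growth. Our last result shows that even the strongest such condition, short of finite type, is insufficient.

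\begin{Thm}\label{thm3}
Over every algebraically closed field there is a triangular domestic algebra $A$ with seven simple modules which is simply connected and satisfies $\HH^1(A)\neq0$.
\end{Thm}

Theorems~\ref{thm1} and \ref{thm2} concern tame algebras only, so they do not contain the wild cases of \cite{LM1,LM2,ABL1}. We also leave open whether $\HH^1(A)=0$ implies simple connectedness for all triangular algebras of polynomial growth.

Section~1 fixes the notations and states the results we quote. Section~2 contains preliminary consequences of cycle-finiteness. Section~3 studies crowns, and Section~4 computes the effect of a one-point extension on the fundamental group. Theorems~\ref{thm1} and \ref{thm2} are proved in Section~5 and Theorem~\ref{thm3} in Section~6.

\section{Definitions and notations}

\subparagraph{Categories and modules}$\ $

All algebras are basic and triangular, but they need not be connected. We view $A=kQ/I$ as a $k$-category. Paths are composed from left to right, and $A(x,y)$ is the span of the classes of the paths from $x$ to $y$. A path is \emph{non-zero} if it is not in $I$. Modules are finite dimensional representations of $(Q,I)$, and $P_x=A(x,-)$. A module $M$ is \emph{thin} if $\dim M(x)\leqslant1$ for all $x$. A full subcategory is \emph{convex} if it contains every path between two of its vertices. It then inherits a presentation from $A$.

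A \emph{subquotient} of $A$ is a quotient $A'$ of a full subcategory $eAe$. The functor $M\mapsto\widehat M=M\otimes_{eAe}eA$ from $\md A'$ to $\md A$ is fully faithful. Moreover $\widehat Me=M$, and $\widehat M$ has the same top as $M$.

\subparagraph{Fundamental groups (\cite{MP})}$\ $

A \emph{minimal relation} is a linear combination of at least two parallel paths which lies in $I$ and has no proper non-empty subsum in $I$. Homotopy is the smallest equivalence relation on walks which is compatible with concatenation, cancels an arrow against its inverse, and identifies any two paths of a minimal relation. In particular, if $\dim A(x,y)=1$, then all non-zero paths from $x$ to $y$ are homotopic. Closed walks are considered up to change of base-point and orientation. We write $\pi(A)$ for the free product of the fundamental groups of the components of $(Q,I)$.

Assume that $A$ is connected. The groups of the connected Galois coverings of $A$ are exactly the quotients of the groups $\pi_1(Q,I)$, where $(Q,I)$ runs through all presentations (see \cite{MP,LM3}). Hence $A$ is simply connected if and only if all these groups are trivial. It is \emph{strongly simply connected} if every connected convex subcategory is simply connected. By \cite{AP}, each presentation yields an injective map
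\begin{equation}\label{eq:AP}
\Hom(\pi_1(Q,I),k)\hookrightarrow\HH^1(A).
\end{equation}

\subparagraph{Cycle-finite algebras}$\ $

A fully faithful functor preserves indecomposable modules and the infinite radical. So the subquotients of a cycle-finite algebra are cycle-finite, and so is its opposite algebra. We use the following results.
\begin{enumerate}
\item[(a)] A cycle-finite algebra is tame (\cite{AS90}).
\item[(b)] Over a tame algebra, all but finitely many indecomposable modules of a given dimension lie in stable tubes of rank one (\cite{CB}).
\item[(c)] The support of a stable tube of a cycle-finite algebra is a convex subcategory which is tame concealed or tubular (\cite{Sk95}, see also \cite{MPS}).
\item[(d)] A tame concealed or tubular algebra is either hereditary of type $\At$ or simply connected (\cite{AS88}). In the second case its first Hochschild cohomology group vanishes (\cite{ACT}).
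\end{enumerate}
By (a), a triangular cycle-finite algebra satisfies $\dim A(x,y)\leqslant2$ for all $x,y$.

\subparagraph{Hereditary algebras of type $\At$ (\cite{Ri})}$\ $

Let $C$ be such an algebra. We call its sources \emph{peaks}, its sinks \emph{deeps} and its maximal paths \emph{legs}. The simple regular $C$-modules are the following:
\begin{itemize}
\item the simple modules at the vertices which are neither peaks nor deeps;
\item the \emph{leg modules}, that is, the uniserial modules defined by the legs;
\item the \emph{band modules}, that is, the thin sincere modules on which every arrow acts bijectively.
\end{itemize}
There are infinitely many band modules. On all but finitely many indecomposable modules of a given dimension, every arrow acts bijectively.

A \emph{preprojective} module may be decomposable or zero. Submodules of preprojective modules are preprojective. If $\alpha$ is an arrow starting at $v$, then $P_v/\alpha C$ is simple regular, so every arrow acts injectively on a preprojective module. If $N\neq0$ is preprojective, then its defect is negative:
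\begin{equation}\label{eq:defect}
\sum_{y\text{ deep}}\dim N(y)\ \geqslant\ 1+\sum_{x\text{ peak}}\dim N(x).
\end{equation}
The loop of a crown $C$ is denoted by $\ell_C$.

\section{Preliminaries}

In Sections~2 to 5, the algebra $A=kQ/I$ is triangular and cycle-finite.

\subparagraph{Families of modules and zigzags}$\ $

\begin{lem}\label{family}
Let $(M_\lambda)$ be an infinite family of pairwise non-isomorphic indecomposable modules of bounded dimension. For all but finitely many $\lambda$, the support of $M_\lambda$ is a convex subcategory which is either a crown, or simply connected with vanishing $\HH^1$.
\end{lem}
\pf All the modules in a stable tube of rank one have the same support. So the lemma follows from the facts (a) to (d) above.\sq

\begin{lem}\label{zigzag}
Let $Z$ be a subquotient of $A$ which is hereditary of type $\At$ and in which every vertex is a peak or a deep. Replace each arrow of $Z$ by a path of $Q$ with the same end-points, and let $w$ be the resulting closed walk. Then $w$ is null-homotopic, or it is homotopic to the loop of a crown which has the same peaks as $Z$.
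\end{lem}
\pf Apply \ref{family} to the modules $\widehat M$, where $M$ is a band module of $Z$. Infinitely many of them have the same convex support $C$, and $C$ contains $w$. If $C$ is simply connected, then $w$ is null-homotopic.

Otherwise $C$ is a crown, and we may choose $M$ so that every arrow of $C$ acts bijectively on $\widehat M$. The top of $\widehat M$ is then supported exactly at the peaks of $C$. It is also the top of $M$, so $C$ and $Z$ have the same peaks. A peak of $C$ can occur on a path of $C$ only as its starting point. Hence $w$ visits each peak of $C$ exactly once, and it winds at most once around $C$.\sq

\subparagraph{One-point coextensions}$\ $

Let $C$ be a full subcategory of $A$ which is hereditary of type $\At$. Let $z\notin C$ be a vertex such that $A(z,v)=0$ for all $v\in C$. We write $N_z$ for the $C$-module $\Hom_k(A(-,z),k)$. The full subcategory $C\cup\{z\}$ is the one-point coextension of $C$ by $N_z$. An arrow $\alpha\colon v\to v'$ of $C$ acts injectively on $N_z$ if and only if $A(v,z)=\alpha A(v',z)$.

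The next lemma is familiar from the theory of coils (see \cite{AS90}). We include a proof.

\begin{lem}\label{coext}
The module $N_z$ is simple regular or preprojective.
\end{lem}
\pf We prove the dual statement: if a one-point extension $C[N]$ is cycle-finite and $N$ is not preinjective, then $N$ is simple regular. There is a non-zero morphism $g\colon N\to R$ with $R$ simple regular.

Assume first that every morphism from $N$ to an indecomposable preinjective module $J$ factors through $g$. Taking $J$ injective shows that $g$ is a monomorphism. Moreover $\dim\Hom(N,J)\leqslant\dim\Hom(R,J)$ is bounded independently of $J$, so $N$ has no non-zero preprojective summand. Thus $N$ is a regular submodule of $R$, and $N\simeq R$.

Assume now that some $f\colon N\to J$ does not factor through $g$. Consider the $C[N]$-modules $\overline R=(k,R,g)$ and $X=(k,R\oplus J,(g,f))$. The module $\overline R$ is indecomposable. Since $\Hom(J,R)=0$, an endomorphism of $X$ is given by scalars $c,c_R,c_J$ and a morphism $h\colon R\to J$ such that $c_Rg=cg$ and $hg+c_Jf=cf$. Hence $c_R=c=c_J$, and $X$ is indecomposable.

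We have $\Ext^1_{C[N]}(\tau_C^{-1}R,\overline R)=\Ext^1_C(\tau_C^{-1}R,R)\neq0$. So there is a path of non-zero morphisms between indecomposable modules from $\overline R$ to $\tau_C^{-1}R$. Some module $R'$ in the tube of $R$ has a non-zero morphism to $J$, and this morphism lies in the infinite radical. We obtain a cycle
\[
R'\to J\to X\to\overline R\rightsquigarrow\tau_C^{-1}R\rightsquigarrow R',
\]
which contradicts cycle-finiteness.\sq

\subparagraph{Double pairs}$\ $

We call $(x,y)$ a \emph{double pair} if $\dim A(x,y)=2$. We write $[x,y]$ for the convex subcategory formed by the vertices of the paths from $x$ to $y$.

\begin{lem}\label{double}
Let $(x,y)$ be a double pair.
\begin{enumerate}
\item[(a)] Either $[x,y]$ is a crown with a single peak, or it is simply connected with vanishing $\HH^1$.
\item[(b)] If $u\in[x,y]\setminus\{x,y\}$, then $A(x,u)$, $A(u,y)$ and their product have dimension one.
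\item[(c)] Let $z\notin[x,y]$ and $A(x,z)\neq0$. Then $A(x,z)=A(x,y)A(y,z)$ has dimension one. Either $\dim A(y,z)=1$, or $(y,z)$ is a double pair and the composition $A(x,y)\times A(y,z)\to A(x,z)$ is a perfect pairing.
\item[(d)] No other double pair starts at $x$, and no other double pair ends at $y$.
\item[(e)] Let $u$ and $z$ be as in (b) and (c), and assume that $A(x,u)A(u,z)\neq0$. Then $A(u,z)=A(u,y)A(y,z)$ has dimension one.
\end{enumerate}
\end{lem}
\pf The full subcategory $K=\{x,y\}$ is a Kronecker algebra. Extend its band modules to $[x,y]$ by the functor $M\mapsto\widehat M$ and apply \ref{family} to $[x,y]$. A convex support which contains $x$ and $y$ is equal to $[x,y]$. This proves (a).

(b) The modules $\widehat M$ are generated at $x$, so $A(x,u)\neq0$. Dually $A(u,y)\neq0$. If the product were zero, then $A$ would have a hereditary subquotient with two arrows $x\to y$ and an arrow $x\to u$, which is wild. If $(x,u)$ were a double pair, then the module $N_y$ over $\{x,u\}$ would have dimension $2$ at $x$ and at most $2$ at $u$. This is excluded by \ref{coext} and \eqref{eq:defect}. Dually $\dim A(u,y)=1$.

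(c) There is no path from $z$ to $y$, so \ref{coext} applies to $K$ and $z$. We have $N_z(x)\neq0$ and $\dim N_z(y)\leqslant2$. Hence $N_z$ is simple regular or is the projective $K$-module at $x$. These are the two cases of the statement.

(d) The first assertion follows from (b) and (c). The second is dual.

(e) By (b), the full subcategory $\{x,u,y\}$ is hereditary of type $\At$. Its arrow $x\to u$ acts non-trivially on $N_z$. By \ref{coext}, the module $N_z$ is the leg module of $x\to u\to y$, a band module, or a preprojective module. In each case $u\to y$ acts injectively, so $A(u,z)=A(u,y)A(y,z)$. By (b), applied to $(u,z)$, this space cannot have dimension two.\sq

In the second case of (c) we say that $(x,y)$ is \emph{linked} to $(y,z)$.

\section{Crowns in cycle-finite algebras}

Let $C$ be a crown. If $z\notin C$ is the end of a path starting in $C$, then no path leads from $z$ to $C$, by convexity. So $N_z$ is defined. We say that $z$ \emph{covers} a peak $x$ if $N_z(x)\neq0$ and $N_z$ is a band module or is preprojective. The peak $x$ is then called \emph{covered}.

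\subparagraph{The peaks of a crown}$\ $

\begin{lem}\label{peak}
Let $x$ be a peak of a crown $C$.
\begin{enumerate}
\item[(a)] If $z\notin C$ and $A(x,z)\neq0$, then either $z$ covers $x$ or $N_z$ is the module of a leg starting at $x$.
\item[(b)] The only arrows of $Q$ starting at $x$ are the two arrows $\alpha,\beta$ of $C$.
\item[(c)] If $C$ has at least two peaks, then $P_x$ is thin.
\item[(d)] No other crown has $x$ as a peak.
\end{enumerate}
\end{lem}
\pf (a) follows from \ref{coext}. In both cases of (a), $\alpha$ or $\beta$ acts injectively on $N_z$. Hence there is no arrow $x\to z$, which proves (b).

(c) Suppose that $(x,z)$ is a double pair. Then $z\notin C$, and $N_z$ is preprojective because it is not thin. Let $u$ be a leg from $x$ to a deep $y$. Then $A(x,z)=uA(y,z)$. This contradicts \ref{double}, (b).

(d) Let $C'\neq C$ be another crown with peak $x$. By (c) and \ref{double}, (d), both crowns have at least two peaks. By (b), both contain $\alpha$ and $\beta$. Let $S$ be the quotient of $kQ$ by all the paths, including the trivial ones, which lie neither in $C$ nor in $C'$. Since crowns are convex and hereditary, $S$ is a quotient of $A$.

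Let $Y$ and $Y'$ be the thin modules with identity maps on $C\setminus\{x\}$ and on $C'\setminus\{x\}$. They are not isomorphic, and their endomorphism rings are $k$. For $\lambda\neq0$, extend $Y\oplus Y'$ to an $S$-module $X_\lambda$ by setting $X_\lambda(x)=k^2$, letting $\alpha$ act as the identity and $\beta$ as $T_\lambda=\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)$.

A morphism $X_\lambda\to X_\mu$ restricts to an endomorphism of $Y\oplus Y'$ with scalar diagonal entries $c,c'$. It is invertible if and only if $cc'\neq0$. Its matrices $G_\alpha,G_\beta$ at the ends of $\alpha,\beta$ both have diagonal $(c,c')$, and they satisfy $G_\beta T_\lambda=T_\mu G_\alpha$. The off-diagonal entries of this equation give $c=c'$ and $c\lambda=c\mu$. So the $X_\lambda$ are indecomposable and pairwise non-isomorphic. They are sincere over $S$, so $S$ is a crown or is simply connected, by \ref{family}. This is impossible, because $S$ is monomial and its quiver contains two distinct unoriented cycles.\sq

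\begin{lem}\label{top}
If $A\neq0$, then some source of $Q$ lies on no crown, or there is a crown all of whose peaks are sources of $Q$.
\end{lem}
\pf Write $C\prec C'$ if some peak $x$ of the crown $C$ is the end of a non-trivial path starting in the crown $C'$. If the lemma fails, then for every $C$ there is a $C'$ with $C\prec C'$. So it suffices to show that $\prec$ has no cycles.

Assume that $C\prec C'$, and let $S_x$ be the simple module at $x$. Every tube of $C$ contains a module with a non-zero morphism to $S_x$, and this morphism lies in the infinite radical. We claim that there is a path in $\md A$ from $S_x$ to an indecomposable regular $C'$-module. Given the claim, a cycle of $\prec$ yields a cycle in $\md A$ through the infinite radical, a contradiction.

If $x\in C'$, then $x$ is not a peak of $C'$, by convexity. So $S_x$ is a regular or projective $C'$-module, and the claim holds. Otherwise, let $z$ be the first vertex outside $C'$ on the path from $C'$ to $x$. The non-split extensions defined by the arrows of the path from $z$ to $x$ give a path from $S_x$ to $S_z$ in $\md A$. The quotient of $A$ by the vertices outside $C'\cup\{z\}$ is a one-point coextension of $C'$ by a non-zero module $N$. Its injective module at $z$ gives a path from $S_z$ to an indecomposable summand of $N$. By \ref{coext}, this summand is regular or preprojective. The claim follows.\sq

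\subparagraph{Crowns whose peaks are all covered}$\ $

\begin{lem}\label{slide}
Let $C$ be a crown with $p\geqslant2$ peaks, all of them covered. Then $\ell_C$ is null-homotopic, or it is homotopic to the loop of a crown whose peaks are the deeps of $C$.
\end{lem}
\pf Suppose that some $N_z$ is a band module. For $v\in C$, choose a non-zero path $c_v$ from $v$ to $z$. Then $\alpha c_{v'}$ is homotopic to $c_v$ for every arrow $\alpha\colon v\to v'$ of $C$. So $\ell_C$ is null-homotopic. From now on we assume that no $N_z$ is a band module.

Denote the peaks by $x_i$ and the deeps by $y_i$, for $i\in\mathbb Z/p\mathbb Z$, with legs $u_i\colon x_i\rightsquigarrow y_{i-1}$ and $v_i\colon x_i\rightsquigarrow y_i$. Choose a vertex $t_i$ which covers $x_i$ and such that no proper predecessor of $t_i$ in $Q$ does. Let $T$ be the set of the $t_i$. For $t\in T$, let $N'_t\subseteq N_t$ be the annihilator of the morphisms from $C$ to $t$ which factor through another vertex of $T$. It is a submodule of $N_t$, so it is preprojective. By the choice of $t_i$, we have $N'_{t_i}(x_i)=N_{t_i}(x_i)\neq0$.

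Let $Z$ be the full subcategory on $\{y_i\}_i\cup T$ modulo the ideal generated by the morphisms between distinct vertices of $T$. It is the path category of a bipartite quiver with $\dim N'_t(y_i)$ arrows from $y_i$ to $t$. Since the arrows of $C$ act injectively on $N'_{t_i}$, the vertex $t_i$ is joined to both $y_{i-1}$ and $y_i$. So $Z$ is connected. By \eqref{eq:defect}, its number of arrows is at least
\[
\sum_{t\in T}\Bigl(1+\sum_i\dim N'_t(x_i)\Bigr)\ \geqslant\ |T|+p,
\]
and $|T|+p$ is its number of vertices. Since $Z$ is tame, it is of type $\At$, and each $t$ is the end of exactly two arrows. By \eqref{eq:defect} again, the $t_i$ are distinct. The two arrows ending at $t_i$ come from $y_{i-1}$ and $y_i$.

Represent these two arrows by paths $u'_i$ and $v'_i$. The legs $u_i$ and $v_i$ act on $N'_{t_i}$ as bijections between one-dimensional spaces. So the paths $u_iu'_i$ and $v_iv'_i$ are non-zero. They are homotopic, by \ref{peak}, (c). Therefore $\ell_C$ is homotopic to the closed walk formed by the $u'_i$ and the $v'_i$. We conclude with \ref{zigzag}.\sq

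We call a source $a$ of $Q$ \emph{admissible} if it satisfies one of the following conditions:
\begin{itemize}
\item it lies on no crown;
\item it lies on a crown with a single peak;
\item it is an uncovered peak of a crown with at least two peaks;
\item it lies on a crown with at least two peaks, all of them covered.
\end{itemize}
By \ref{top}, an admissible source exists whenever $A\neq0$.

\section{The fundamental group of a one-point extension}

Let $a$ be an admissible source and $B$ the convex subcategory of the other vertices. The crowns of $A$ are those of $B$ together with at most one crown through $a$, by \ref{peak}, (d). The fundamental groupoid of $A$ is obtained from that of $B$ by adjoining the arrows starting at $a$ and imposing the minimal relations starting at $a$.

\subparagraph{The case where $P_a$ is thin}$\ $

Let $L$ be the set of vertices $z\neq a$ such that $A(a,z)\neq0$. A path $q$ of $B$ starting at $z$ is called \emph{active} if $A(a,z)q\neq0$. Let $\Lambda$ be the subquiver with vertex set $L$ formed by the active arrows. Since $P_a$ is thin, the active paths are exactly the paths of $\Lambda$. We order $L$ by the existence of an active path.

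\begin{prop}\label{thin}
Assume that $P_a$ is thin.
\begin{enumerate}
\item[(a)] There is a free group $F$ such that $\pi(A)$ is the quotient of $\pi(B)*F$ by the loops of some crowns of $B$. If one of these crowns has a single peak, then both its legs are active.
\item[(b)] If $a$ lies on a crown $C$, then $C$ has at least two peaks. Moreover $F$ is freely generated by $\ell_C$, or $\ell_C$ is null-homotopic, or $\ell_C$ is homotopic to the loop of a crown of $B$ with at least two peaks.
\end{enumerate}
\end{prop}
\pf (a) For $z\in L$, all non-zero paths from $a$ to $z$ have the same homotopy class $c_z$. The relations starting at $a$ are equivalent to the relations $c_z\beta=c_{z'}$, where $\beta\colon z\to z'$ is an arrow of $\Lambda$. Choose one vertex in each component of $\Lambda$ and join it to $a$ by an edge. This replaces $\pi(B)$ by $\pi(B)*F$ with $F$ free. The group $\pi(A)$ is the quotient of $\pi(B)*F$ by the closed walks of $\Lambda$.

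Let $H$ be the normal subgroup of $\pi(B)$ generated by the loops of the following crowns of $B$:
\begin{itemize}
\item those with a single peak whose legs are both active;
\item those with at least two peaks whose loop is homotopic in $B$ to a closed walk of $\Lambda$.
\end{itemize}
It remains to show that every closed walk of $\Lambda$ is trivial modulo $H$.

Let $q,q'$ be active paths from $z$ to $z'$. If they are not homotopic in $B$, then $(z,z')$ is a double pair, and $q,q'$ are the legs of the crown $[z,z']$, by \ref{double}, (a). So $q$ and $q'$ agree modulo $H$ in all cases. Hence each closed walk in the comparability graph of the poset $L$ has a well-defined class modulo $H$.

Suppose that one of these classes is non-trivial, and take such a closed walk of minimal length. Its length is at least four, because three pairwise comparable elements form a chain. It has no repeated vertex and no chord, since either would split it into two shorter closed walks. Hence the full subcategory on its vertices, modulo the annihilator of $\rad\,P_a$, is hereditary of type $\At$ with only peaks and deeps. It has at least two peaks. By \ref{zigzag}, applied to $B$, the walk is trivial modulo $H$. This contradiction proves (a).

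(b) The crown $C$ has at least two peaks because $P_a$ is thin. If all its peaks are covered, we apply \ref{slide}. The crown obtained there does not contain the source $a$.

Otherwise $a$ is not covered. Let $\alpha,\beta$ be the two arrows starting at $a$. No vertex $z$ is the end of both a non-zero path starting with $\alpha$ and a non-zero path starting with $\beta$. This is clear for $z\in C$, and it follows from \ref{peak}, (a), for $z\notin C$. So $\Lambda$ has two components, and the two edges in the proof of (a) may be taken to be $\alpha$ and $\beta$. Their ends are joined by the walk $C\setminus\{a\}$ of $B$. Thus we may take for $F$ the free group on $\ell_C$.\sq

\subparagraph{The case where $P_a$ is not thin}$\ $

In this case there is a unique double pair $(a,y)$. We set $C=[a,y]$. If $(a,y)$ is linked to a pair $(y,z)$, which is then unique, we set $C'=[y,z]$. By \ref{peak}, (c), the only subcategory which can be a crown through $a$ is $C$.

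\begin{prop}\label{nonthin}
Assume that $P_a$ is not thin.
\begin{enumerate}
\item[(a)] Suppose that $C$ is not a crown. If $C'$ exists and is a crown, then $\pi(A)$ is the quotient of $\pi(B)$ by $\ell_{C'}$. Otherwise $\pi(A)=\pi(B)$.
\item[(b)] Suppose that $C$ is a crown. Then $\pi(A)$ is the quotient of $\pi(B)*\langle\ell_C\rangle$ by the following relations.
\begin{enumerate}
\item[(i)] $\ell_C=1$, if there is a vertex $z$ with $\dim A(y,z)=1$ such that neither leg of $C$ annihilates $A(y,z)$.
\item[(ii)] $\ell_C=1$, if $C'$ exists and is not a crown.
\item[(iii)] If $C'$ exists and is a crown, a relation which identifies $\ell_C$ with a conjugate of $\ell_{C'}^{\pm1}$. In addition $\ell_{C'}=1$, unless each leg of $C$ annihilates a leg of $C'$.
\end{enumerate}
\end{enumerate}
\end{prop}
\pf We use \ref{double} throughout. Every arrow $\alpha$ starting at $a$ ends in $C$, and it extends to a non-zero path $p_\alpha=\alpha r_\alpha$ from $a$ to $y$. We use the $p_\alpha$ instead of the $\alpha$ as generators of the groupoid.

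Let $\alpha q$ be a non-zero path from $a$ to $z$. If $z\in C$, fix a non-zero path $r$ from $z$ to $y$. Then $qr$ is homotopic to $r_\alpha$ in $B$. So the relations which end in $C$ have the form $p_\alpha=p_{\alpha'}$. There are none if $C$ is a crown. If $C$ is not a crown, then it is simply connected, and all the $p_\alpha$ are identified.

If $z\notin C$, then by \ref{double}, (e), the path $q$ is homotopic in $B$ to $r_\alpha\gamma$, where $\gamma$ is a path from $y$ to $z$ such that $p_\alpha\gamma\neq0$. Since $\dim A(a,z)=1$, the relations which end at $z$ are equivalent to
\begin{equation}\label{eq:star}
p_\alpha\gamma=p_{\alpha'}\gamma'\qquad\text{whenever both paths are non-zero.}
\end{equation}
If $\dim A(y,z)=1$, then $\gamma$ and $\gamma'$ are homotopic in $B$, and \eqref{eq:star} reads $p_\alpha=p_{\alpha'}$.

Assume that $(a,y)$ is linked to $(y,z)$. Since the pairing is perfect, every $p_\alpha$ and every non-zero $\gamma$ occurs in \eqref{eq:star}. If $C$ is not a crown, then \eqref{eq:star} identifies all the non-zero paths $\gamma$. This gives (a). If $C'$ is not a crown, then these paths are already homotopic in $B$, and \eqref{eq:star} identifies all the $p_\alpha$.

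Finally, let both $C$ and $C'$ be crowns, with legs $p_1,p_2$ and $\gamma_1,\gamma_2$. We may number them so that $p_1\gamma_1$ and $p_2\gamma_2$ are non-zero. Then \eqref{eq:star} gives $p_2^{-1}p_1=\gamma_2\gamma_1^{-1}$. It gives further relations exactly when $p_1\gamma_2$ or $p_2\gamma_1$ is non-zero, and these make both loops trivial. This proves (b).\sq

\section{Proof of Theorem~\ref{thm1} and of Theorem~\ref{thm2}}

\noindent\textbf{Proof of Theorem~\ref{thm1}:} We prove the assertion on bases for $\pi(A)$, without assuming that $A$ is connected, by induction on the number of vertices. Let $a$ be an admissible source, and take a basis of $\pi(B)$ with the required property.

Making the loop of a crown trivial either changes nothing or deletes one element of the basis. So it preserves the property. Adding free generators preserves it too. By \ref{thin} and \ref{nonthin}, the group $\pi(A)$ is obtained from $\pi(B)$ by operations of these two kinds. Moreover, if a crown passes through $a$, then its loop is one of the new generators, or is trivial, or is homotopic to the loop of a crown of $B$. This completes the induction.

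The last assertion follows because the groups of the connected Galois coverings are the quotients of the groups $\pi_1(Q,I)$.\sq

For Theorem~\ref{thm2} we must also handle the derivations which are not diagonal in any presentation. A derivation is called \emph{normalised} if it vanishes on the idempotents of the vertices. Every class in $\HH^1(A)$ contains a normalised derivation. A normalised derivation preserves each space $A(x,y)$. If it is inner, then it acts on each of them as a scalar.

\begin{prop}\label{derivation}
Let $D$ be a normalised derivation which does not act as a scalar on some $A(x,y)$. Then $A$ has a presentation whose fundamental group is non-trivial.
\end{prop}
\pf The pair $(x,y)$ is double. Extend it to a maximal sequence $y_0,\ldots,y_n$ in which each $(y_{j-1},y_j)$ is a double pair linked to the next one. Set $V_j=A(y_{j-1},y_j)$ and $C_j=[y_{j-1},y_j]$. By \ref{double}, (d), and by maximality, a double pair which is linked to a pair of the sequence, in either direction, belongs to the sequence.

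The derivation $D$ acts as a scalar on the line $A(y_{j-1},y_{j+1})$. By the Leibniz rule, orthogonality for the perfect pairing between $V_j$ and $V_{j+1}$ matches their $D$-stable lines. So $D$ is a scalar on no $V_j$, and it has one or two stable lines in each $V_j$. In particular its restriction to $C_j$ is not inner. Hence each $C_j$ is a crown, by \ref{double}, (a).

Write $V_1$ as a direct sum of two lines which include all its $D$-stable lines. Transport this decomposition to each $V_j$ by orthogonality. A leg of $C_j$ of length at least two spans a line of the form $A(y_{j-1},u)A(u,y_j)$. This line is $D$-stable, so it is one of the two chosen lines. We choose the legs of length one in the remaining lines. We thus obtain a presentation of $A$ such that:
\begin{enumerate}
\item[(1)] every $D$-stable line of $V_j$ is spanned by a leg of $C_j$;
\item[(2)] each leg of $C_j$ annihilates a leg of $C_{j+1}$.
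\end{enumerate}

Delete admissible sources from $A$ one at a time. We claim that for each subcategory $A'$ so obtained there is a homomorphism $\pi(A')\to\mathbb Z$ which is non-zero on the loops of those $C_j$ which lie in $A'$, and zero on the loops of all other crowns of $A'$. For $A'=A$ the claim proves the proposition. Let $a$ be the source deleted from $A'$, let $B=A'\setminus\{a\}$, and assume that such a homomorphism is given on $\pi(B)$.

Suppose that $P_a$ is thin. If both legs of some $C_j$ were active, then the elements of $V_j$ annihilated by $A(a,y_{j-1})$ would form a $D$-stable line containing neither leg. This contradicts (1). So no $C_j$ occurs in \ref{thin}, (a), and the homomorphism extends to $\pi(A')$ with value zero on $F$. By \ref{thin}, (b), it vanishes on the loop of the crown through $a$, if there is one.

Suppose that $P_a$ is not thin, and use the notations of \ref{nonthin}. If $C$ is not one of the $C_j$, then neither is $C'$. The homomorphism then extends, with value zero on $\ell_C$ if $C$ is a crown. Assume that $C=C_j$. If $\dim A(y_j,z)=1$, then the elements of $V_j$ which annihilate $A(y_j,z)$ form a non-zero $D$-stable subspace. It contains a leg, by (1). So the relation (i) of \ref{nonthin} does not occur. If $j=n$, then $C'$ does not exist, $\ell_C$ is a new free generator, and we send it to $1$. If $j<n$, then $C'=C_{j+1}$. By (2), the only relation identifies $\ell_C$ with a conjugate of $\ell_{C'}^{\pm1}$, and the homomorphism extends as required. This proves the claim.\sq

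\begin{lem}\label{nocrown}
If $A$ contains no crown and $B$ is a convex subcategory, then a closed walk of $B$ which is null-homotopic in $A$ is null-homotopic in $B$.
\end{lem}
\pf If $B\neq A$, then by convexity some source or sink of $Q$ lies outside $B$. By induction and duality we may assume that $B$ is obtained by deleting a source. This source is admissible. By \ref{thin} and \ref{nonthin}, the group $\pi(B)$ is a free factor of $\pi(A)$.\sq

\noindent\textbf{Proof of Theorem~\ref{thm2}:} By Theorem~\ref{thm1}, conditions (a) and (c) are equivalent. A non-trivial free group has a non-zero homomorphism to $k$. So (b) implies (a), by Theorem~\ref{thm1} and \eqref{eq:AP}.

Assume (a), and let $D$ be a normalised derivation. By \ref{derivation}, it acts as a scalar on each $A(x,y)$. In particular $D(\alpha)=d_\alpha\alpha$ for each arrow $\alpha$, with $d_\alpha\in k$. Parallel non-zero paths have the same sum of weights $d_\alpha$. So these weights define a homomorphism $\pi_1(Q,I)\to k$, and it is zero by (a). Hence there is a function $h$ on the vertices such that $d_\alpha=h(x)-h(y)$ for every arrow $\alpha\colon x\to y$. This means that $D$ is inner, which proves (b).

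A crown is not simply connected, so a strongly simply connected algebra contains none. Conversely, let $A$ be simply connected without crowns. Every presentation of a convex subcategory extends to a presentation of $A$. So $A$ is strongly simply connected, by \ref{nocrown}.\sq

\section{A simply connected domestic algebra with an outer derivation}

We now prove Theorem~\ref{thm3}. Let $A$ be given by the quiver
\[
\xymatrix@R=3ex@C=7ex{
1\ar[r]^b\ar@/_1.3pc/[rr]_a&2\ar[r]^c\ar@/^1.6pc/[rr]^d&3\ar[r]^e\ar@/_1.3pc/[rr]_g&4\ar[r]^f&5\ar[r]^h\ar[dr]_{h'}&6\\
&&&&&7}
\]
and the relations
\[
ce=ag=aef=0,\qquad bd=ae,\qquad df=cg,\qquad gh=0,\qquad gh'=efh'.
\]
Let $E$ be the full subcategory on $\{1,\ldots,5\}$. All its paths of length three vanish. It has a basis formed by the vertices, the arrows and the paths $bc,ae,cg,ef$. Let $C$ be the crown $\{3,4,5\}$. Then $A$ is obtained from $E$ by one-point coextensions by two $C$-modules: the leg module $N$ of $ef$, and the band module $N'$ with identity maps. In particular $efh$ and $efh'$ are non-zero.

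\begin{lem}\label{ex1}
The algebra $A$ is simply connected, and $\HH^1(A)\neq0$.
\end{lem}
\pf Up to an inner automorphism and scalars, any presentation of $A$ is obtained by replacing $a$ with $a'=a+\lambda bc$ and $g$ with $g'=g+\mu ef$. The paths $a'e$ and $bd$ are non-zero in the line $A(1,4)$. The paths $cg'$ and $df$ are non-zero in the line $A(2,5)$. Also $g'h=\mu efh$ and $g'h'=(1+\mu)efh'$, and at least one of these is non-zero. So $g'$ is homotopic to $ef$. It follows that $d$ is homotopic to $ce$, and then that $a'$ is homotopic to $bc$. The remaining arrows form a spanning tree, so the fundamental group is trivial.

Since $bce=bcg=0$, there is a normalised derivation which sends $a$ to $bc$ and every other arrow to zero. It is not a scalar on $A(1,3)$, so it is not inner.\sq

To determine the representation type we use the following part of a theorem of Skowro\'nski (\cite{Sk97}). Let $R\to R/G$ be a Galois covering of an algebra. Assume that $R$ is strongly simply connected, that is, triangular, interval-finite, and with all its finite connected convex subcategories simply connected. A \emph{periodic line} is a convex subcategory of $R$ which is the path category of a quiver of type $\mathbb A^\infty_\infty$ and has a non-trivial stabiliser in $G$. If $R$ has no hypercritical, pg-critical or tubular convex subcategory, and has only finitely many $G$-orbits of periodic lines, then $R/G$ is domestic. The three excluded kinds of subcategories are finite and representation-infinite.

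\begin{lem}\label{ex2}
The algebra $E$ is domestic.
\end{lem}
\pf For $t\in k$, let $E_t$ be given by the quiver of $E$ and the relations
\[
ce=ag=0,\qquad bd=t\,ae,\qquad df=t\,cg,\qquad \text{all paths of length three}=0.
\]
These algebras have a common basis. If $t\neq0$, then rescaling $d$ gives $E_t\simeq E$. The algebra $E_0$ is a string algebra.

We first determine the bands of $E_0$. Two consecutive maximal direct or inverse subpaths of a band have either a common start and different first arrows, or a common end and different last arrows. The possible pairs are the following.
\begin{center}
\begin{tabular}{l|ccc}
common start & $bc$ with $a$ or $ae$ & $d$ with $c$ or $cg$ & $g$ with $e$ or $ef$\\
common end & $a$ with $c$ or $bc$ & $d$ with $e$ or $ae$ & $ef$ with $g$ or $cg$
\end{tabular}
\end{center}
So after $d$, a band could only continue as
\[
d\,e^{-1}g\,(ef)^{-1}g\,(ef)^{-1}\cdots\qquad\text{or}\qquad d\,(ae)^{-1}(bc)\,a^{-1}(bc)\,a^{-1}\cdots,
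\]
and it would never return to $d$. Hence no band contains $d$ or $d^{-1}$. By the table, the only bands are $a(bc)^{-1}$ and $g(ef)^{-1}$.

Give degree one to $a,d,g$ and degree zero to $b,c,e,f$. This defines Galois coverings $R_t\to E_t$ with group $\mathbb Z$. The degree induces an isomorphism from the fundamental group of the presentation of $E$ onto $\mathbb Z$. So $R=R_1$ is the universal cover of this presentation. It is triangular and interval-finite.

Both bands of $E_0$ have non-zero degree. So the finite convex subcategories of $R_0$ are string algebras without bands, and they are representation-finite (\cite{BR}). Finite representation type is an open condition (\cite{Ga}). Therefore every finite convex subcategory of $R$ is representation-finite as well.

Let $B$ be such a subcategory. It is cycle-finite and contains no crown. A closed walk of $B$ is null-homotopic in $R$, hence in some larger finite convex subcategory. By \ref{nocrown}, it is null-homotopic in $B$. Since $B$ has no double pair, its arrows are unique up to scalars, and its fundamental group does not depend on the presentation. Thus $R$ is strongly simply connected.

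Finally, the paths of a periodic line of $R$ are non-zero and have no parallel path. So they contain no lift of $bd$ or of $df$, and the line projects to a periodic string of $E_0$. There are therefore at most two orbits of periodic lines. Skowro\'nski's theorem shows that $E$ is domestic.\sq

\noindent\textbf{Proof of Theorem~\ref{thm3}:} By \ref{ex1}, it remains to show that $A$ is domestic. The modules $N$ and $N'$ are simple regular, and they lie in two different tubes of rank one of $C$. So the full subcategory $A'$ on $\{3,\ldots,7\}$ is a tubular coextension of $C$ of type $(2,2,2)$. It is tilted of type $\widetilde{\mathbb D}_4$, hence domestic (\cite[4.9]{Ri}).

Let $X$ be an $A$-module, and write its restriction to $C$ as $X'\oplus X''$. Here $X''$ is the sum of the preinjective summands and of the summands in the tube of rank two, and $X'$ is the sum of the others. The restriction of $P_1$ to $C$ is preinjective, and the restriction of $P_2$ lies in the tube of rank two. Neither has a non-zero morphism to $X'$. So the images of $a$, $c$ and $d$ lie in $X''$. Likewise $\Hom_C(X'',N\oplus N')=0$, so $h$ and $h'$ vanish on $X''$. Hence $X$ is the direct sum of an $E$-module, formed by $X(1)$, $X(2)$ and $X''$, and an $A'$-module, formed by $X'$, $X(6)$ and $X(7)$. By \ref{ex2}, the algebra $A$ is domestic.\sq

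\begin{rem}
For the crown $\{1,2,3\}$ of this algebra, the module $N_4$ is regular of regular length two, which \ref{coext} forbids in a cycle-finite algebra. The relation $bd=ae$ makes the loop of this crown homotopic to a loop further down the quiver. But it does not come from a perfect pairing, so it does not carry the derivation $a\mapsto bc$ along. This is the point at which the proof of \ref{derivation} breaks down.
\end{rem}

\end{document}
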